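\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sym{\mathfrak{S}}
\newcommand\asym{\widetilde{\mathfrak{S}}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathbf{B}}
\newcommand\aA{\widetilde{\mathcal{A}}}
\newcommand\aB{\widetilde{\mathbf{B}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\m{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\newcommand\hd{\mathbin{\nabla}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}

\title[Affine Kazhdan--Lusztig theory inside tableaux]{Affine Kazhdan--Lusztig theory inside standard Young tableaux}
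\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kazhdan--Lusztig theory of the symmetric groups is a special case of that of the affine symmetric groups. We establish a containment in the opposite direction, at a polynomial cost in rank, in three forms:
\begin{enumerate}
\item[$\bullet$] Any bounded part of the dual canonical basis of affine type $A$ embeds in that of finite type $A$, with all structure constants preserved. Thus the multiplicities of induction for affine Hecke algebras of type $A$ at a complex root of unity all occur at a generic parameter.
\item[$\bullet$] The edges of the affine $W$-graph that belong to a given simple reflection, up to a given length, are realized simultaneously by leading coefficients $\mu(x,y)$ of one finite symmetric group.
\item[$\bullet$] The same edges form an induced subgraph of the Hasse diagram of the Kazhdan--Lusztig order on standard Young tableaux.
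\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the Kazhdan--Lusztig (KL) order on the set $SYT_n$ of standard Young tableaux with $n$ cells, together with the coefficients $\mu(x,y)$ that generate it. This order records the inclusions among the primitive ideals of $U(\mathfrak{sl}_n)$ with trivial central character. Ta\c{s}k\i n \cite{Taskin} compared it with three other orders on $SYT_n$, and ended by asking how much of the theory carries over to other Coxeter systems.

The first systems to try are the affine symmetric groups $\asym_e$. Since $\sym_e$ is a parabolic subgroup of $\asym_e$, the affine theory contains the finite one, and it looks much larger: it governs quantum groups and Hecke algebras at roots of unity. We show that its multiplicative structure and its $W$-graphs are already present in the finite symmetric groups. Definitions are given in Section~\ref{definitions}, and the results we quote are collected in Section~\ref{known}.

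There are three main results. The first, proven in Section~\ref{product-section}, concerns products. Let $\B_n$ and $\aB_p$ be the dual canonical bases attached to $\mathfrak{sl}_n$ and $\widehat{\mathfrak{sl}}_p$, and let $|b|$ denote the weight of $b$.

\begin{theorem}\label{product-theorem}
Let $p\geq2$ and $d\geq1$. For some $n\leq p+8d+12$ there is a map $\phi$ from the elements of $\aB_p$ of height at most $d$ to the elements of $\B_n$ of height at most $dn^3$, injective on each weight, with the following property. If $|c|=|b_1|+\dots+|b_m|$, then
$$
\bigl(\text{coefficient of }\phi(c)\text{ in }\phi(b_1)\cdots\phi(b_m)\bigr)
= q^r\,\bigl(\text{coefficient of }c\text{ in }b_1\cdots b_m\bigr),
$$
where $r$ depends only on the weights of $b_1,\dots,b_m$.
\end{theorem}

By Ariki's theorem \cite{Ariki}, the coefficients on the right, at $q=1$, are composition multiplicities of induced modules over affine Hecke algebras of type $A$ at a complex $p$-th root of unity. Those on the left are the corresponding multiplicities at a generic parameter. Among the former are the values $P_{x,y}(1)$ of all KL polynomials of affine symmetric groups (Remark~\ref{values}).

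The second result, proven in Section~\ref{mu-section}, concerns $W$-graphs.

\begin{theorem}\label{mu-theorem}
Let $e\geq2$ and $\ell\geq1$, and let $s$ be a simple reflection of $\asym_e$. There is an injection $\Phi$ from the elements of $\asym_e$ of length at most $\ell$ into $\sym_N$, where $N$ is bounded by a fixed polynomial in $e$ and $\ell$, such that
$$
\mu(\Phi(x),\Phi(w))=\mu(x,w)\qquad\text{whenever } xs>x \text{ and } ws<w .
$$
\end{theorem}

The third result, proven in Section~\ref{order-section}, returns to the order on tableaux.

\begin{theorem}\label{order-theorem}
Let $e,\ell,s$ be as above. There are injections $x\mapsto S(x)$ and $w\mapsto T(w)$ into $SYT_N$, defined on the elements of length at most $\ell$ with $xs>x$ and $ws<w$ respectively, such that
$$
S(x)\leq_{KL}T(w)\iff\mu(x,w)\neq0 .
$$
Each such relation is a cover, and $N$ is bounded by a fixed polynomial in $e$ and $\ell$.
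\end{theorem}

In both theorems a single map serves all pairs $(x,w)$. The number of such pairs can be exponential in $e$, while $N$ stays polynomial. We do not obtain a combinatorial description of the KL order. Theorem~\ref{order-theorem} shows that any such description has to account for the $W$-graphs of all affine symmetric groups.

\smallskip
We end the introduction with the earlier work and the idea of the proof. Polo \cite{Polo} realized every polynomial with nonnegative integer coefficients and constant term $1$ as a KL polynomial of a symmetric group, one polynomial at a time. Lanini and McNamara \cite{LM} moved any Schubert singularity of finite type $A$ into a single cell. Henderson \cite{Henderson} compared the KL polynomials of linear and cyclic quivers, and Williamson \cite{Williamson} carried torsion from finite type $A$ to affine type $A$. Our theorems cannot come from an embedding of singularities, because Schubert varieties for $\sym_n$ are smooth in codimension two and affine ones need not be.

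Instead we construct an algebra homomorphism. A cluster of the Grassmannian of $k$-planes in $\mathbb{C}^{2k}$ can contain a cylinder of Pl\"ucker coordinates along its boundary. Mutation along the rays of this cylinder gives $2k$ elements which satisfy, up to a twist, the Serre relations of $\widehat{\mathfrak{sl}}_{2k}$ (Section~\ref{cylinder-section}). A general criterion (Section~\ref{transfer-section}) shows that the resulting homomorphism sends each basis element to a basis element or to zero. The cylinder must be shallow compared with its circumference, and we meet this restriction by inserting a long zigzag into the cyclic quiver.

The main tool is the theory of real simple modules of Kang, Kashiwara, Kim and Oh \cite{KKKO15,KKKO18}. The criterion is related to the duality functors of \cite{KKK,KP}, and to the characterization of the dual canonical basis as a triangular basis \cite{Qin,KK}. The ratios in \eqref{telescope} are terms of the superpotential of Marsh and Rietsch \cite{MR}. Inserting a vertex in a cyclic quiver is a familiar device \cite{JM,Fayers,Maksimau}.

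\section{Definitions}\label{definitions}

\subsection{The KL order}
Let $\{C_w\}$ be the KL basis of the Hecke algebra of a Coxeter group \cite{KL}, in the version with positive structure constants. We extend the leading coefficient $\mu(x,w)$ symmetrically in $x$ and $w$, so that
$$
C_xC_s=\sum_{ws<w}\mu(x,w)\,C_w\qquad(xs>x).
$$
Write $x\leq_{KL}w$ if $C_w$ occurs in $C_xh$ for some $h$. On $\sym_n$ the classes of this preorder are the fibers of the insertion tableau $w\mapsto P(w)$. This gives the {\it KL order} on $SYT_n$, which is denoted $\leq_{KL}^{op}$ in \cite{Taskin}.

The group $\asym_e$ consists of the bijections $w$ of $\Z$ with $w(j+e)=w(j)+e$ and $\sum_{j=1}^e(w(j)-j)=0$.

\subsection{Dual canonical bases}
Fix a symmetric Cartan matrix $(\alpha_i,\alpha_j)_{i,j\in I}$. Let $\mathbf f$ be the positive half of the quantum group, with generators $\theta_i$, its canonical basis, and Lusztig's form, normalized by $(\theta_i,\theta_i)=(1-q^2)^{-1}$; see \cite{LuBook}.

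The basis dual to the canonical basis spans an algebra $\A$ over $\Z[q^{\pm1/2}]$. We rescale its elements by powers of $q^{1/2}$, depending only on the weight, so that they are fixed by an anti-automorphism $z\mapsto\overline z$ inverting $q^{1/2}$. The rescaled basis is $\B$, and its structure constants have nonnegative coefficients. For $b\in\B$ we write $b^\circ$ for the element before rescaling and $G(b)$ for the corresponding canonical basis element. The weight $|b|$ lies in $\sum_i\mathbb N\alpha_i$, and the {\it height} of $b$ is the sum of its coefficients.

The element of weight $\alpha_i$ is $x_i$. The $x_i$ generate $\A$ over $\mathbb Q(q^{1/2})$. A linear anti-automorphism $*$ fixes each $x_i$ and permutes $\B$. We use $\A_n,\B_n$ for $\mathfrak{sl}_n$, and $\aA_p,\aB_p$ for $\widehat{\mathfrak{sl}}_p$, where $I=\Z/p$.

\begin{definition}
A {\it word of} $b\in\B$ is a sequence $i_1\dots i_m$ such that $G(b)$ occurs in $\theta_{i_1}\cdots\theta_{i_m}$. Let $\eps_i(b)$, respectively $\eps_i^*(b)$, be the largest number of letters $i$ with which a word of $b$ begins, respectively ends. For $b\neq c$, let $\mu(b,c)$ be the coefficient of $q$ in $(G(b),G(c))\in q\mathbb N[[q]]$. Call $b$ {\it real} if $b^2\in\B$.
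\end{definition}

\subsection{Multisegments}
Orient the path or the cycle by $i\to i+1$. For integers $a\leq z$, the {\it segment} $[a,z]$ is the indecomposable nilpotent representation with composition factors $a,a+1,\dots,z$, read from the top. On the $p$-cycle, segments are taken modulo translation by $p$. The orbits of nilpotent representations are indexed by {\it multisegments}, that is, by multisets of segments. A multisegment on the cycle is {\it aperiodic} if, for every length, some segment of that length is missing from it.

\section{Known properties}\label{known}

\subsection{Real elements}
The elements of $\B$ are the classes of the simple modules over quiver Hecke algebras in characteristic zero, and the product is convolution. The next statement is taken from \cite[Section 3]{KKKO15} and \cite[Sections 3 and 4]{KKKO18}. Our $\lambda$ is half of their $\Lambda$.

\begin{proposition}\label{real}
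Let $K,L\in\B$ with $K$ real. The two convolution products have simple heads $K\hd L$ and $L\hd K$, and there are numbers $\lambda(K,L),\lambda(L,K)\in\frac12\Z$ with the following properties. Each property also holds with the order of all factors reversed.
\begin{enumerate}
\item[(i)] $q^{\lambda(K,L)}KL=K\hd L+\sum_{L'\neq K\hd L}c_{L'}L'$, with $c_{L'}\in q\mathbb N[q]$.
\item[(ii)] $\lambda(K,L)+\lambda(L,K)\geq0$. Equality holds if and only if $KL$ has a single term, and if and only if $K$ and $L$ commute up to a power of $q$. Otherwise $K\hd L\neq L\hd K$.
\item[(iii)] $\lambda(K,K\hd L)=\lambda(K,L)$, and $\lambda(K,L')<\lambda(K,L)$ for every other $L'$ occurring in $KL$.
\item[(iv)] The map $L\mapsto K\hd L$ is injective.
\item[(v)] If $L$ occurs in $L_1L_2$, then $\lambda(K,L)\leq\lambda(K,L_1)+\lambda(K,L_2)$. Equality holds if $L_1L_2$ has a single term.
\end{enumerate}
\end{proposition}

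Since $LK=\overline{KL}$, the exponents of $q$ in $KL$ lie between $-\lambda(K,L)$ and $\lambda(L,K)$. The two extreme exponents occur only at $K\hd L$ and $L\hd K$.

\subsection{Chevalley generators}
The following facts can be found in \cite{KaGlobal,KaNotes,KKKO18}. Each $x_i$ is real, and $\tilde f_ib=x_i\hd b$ is the crystal operator. It raises $\eps_i$ by one, and its image consists of the elements with $\eps_i>0$. Likewise $b\mapsto b\hd x_i$ raises $\eps_i^*$ by one. If $\mathbf i$ is a word of $b$, then $i\,\mathbf i$ is a word of $\tilde f_ib$. Moreover
\begin{equation}\label{lambda-eps}
\lambda(x_i,b)=\eps_i(b)-\tfrac12(\alpha_i,|b|),\qquad
\lambda(b,x_i)=\eps_i^*(b)-\tfrac12(\alpha_i,|b|).
\end{equation}
Finally, the coefficient of $G(c)$ in $\theta_iG(y)$ lies in $q^{1-\eps_i(c)}\Z[q]$, and it lies in $q^{2-\eps_i(c)}\Z[q]$ unless $c=\tilde f_iy$. These bounds allow us to read $\mu$ from a product.

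\begin{lemma}\label{mu-lemma}
Let $b=\tilde f_iy$, and let $c\in\B$ satisfy $|c|=|b|$ and $\eps_i(c)<\eps_i(b)$. Then $\mu(b,c)$ is the coefficient of $qc$ in $q^{\lambda(x_i,y)}x_iy$.
\end{lemma}

\begin{proof}
Before rescaling, this product is
$$
z=q^{\eps_i(y)}(1-q^2)\theta_iy^\circ=b^\circ+q\sum_{c'}m_{c'}(c')^\circ+O(q^2).
$$
The Gram matrix of the $b^\circ$ is inverse to that of the $G(b)$. Therefore $(z,c^\circ)=(m_c-\mu(b,c))q+O(q^2)$.

On the other hand, $(\theta_iy^\circ,c^\circ)=\sum_{y'}(y^\circ,(y')^\circ)\,a_{y'}$, where $a_{y'}$ is the coefficient of $G(c)$ in $\theta_iG(y')$. For $y'\neq y$ the first factor is $O(q)$. For $y'=y$ we have $c\neq\tilde f_iy$. So every summand is $O(q^{2-\eps_i(c)})$. Since $\eps_i(c)\leq\eps_i(y)$, we get $(z,c^\circ)=O(q^2)$.
\end{proof}

\subsection{Orbit closures}\label{orbits}
We use Lusztig's geometric description \cite{Lu90,Lu91,Lu92}. The canonical basis consists of the intersection complexes of orbit closures, taking all multisegments on the path and the aperiodic ones on the cycle. Either cyclic orientation may be used. We identify a multisegment with its element of $\B$.

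The monomial $\theta_{i_1}\cdots\theta_{i_m}$ is the direct image of the constant sheaf from the variety of composition series of type $i_1\dots i_m$, read from the top. The coefficient of $c$ in $b_1\cdots b_m$ is the graded multiplicity of $G(b_1)\boxtimes\dots\boxtimes G(b_m)$ in Lusztig's restriction of $G(c)$, up to a shift depending only on the weights.

The orbits give an orthogonal basis of the Hall algebra with norms $1+O(q^2)$. Hence $\mu(b,c)$ is the coefficient, in the highest permitted degree, of the local intersection cohomology of the larger orbit closure along the smaller orbit. It is zero for incomparable orbits. By \cite{LTV},
\begin{equation}\label{signature}
\eps_i(\m)=\max_z\Bigl(\#\{[i,z']\in\m:z'\geq z\}-\#\{[i+1,z']\in\m:z'>z\}\Bigr).
\end{equation}

The link with KL polynomials is due to Zelevinsky \cite{Zelevinsky} and Lusztig \cite[\S11]{Lu90}; see also \cite{Henderson}.

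\begin{proposition}\label{KL-orbits}
\begin{enumerate}
\item[]
\item[(i)] The elements of $\B_n$ of a given weight of height $N$ inject into $\sym_N$, in such a way that $\mu$ is preserved.
\item[(ii)] Let $\mathsf a,\mathsf z:\Z\to\Z$ be increasing maps with $\mathsf a(j+e)=\mathsf a(j)+p$ and $\mathsf z(j+e)=\mathsf z(j)+p$. For $w\in\asym_e$ with $\mathsf a(j)\leq\mathsf z(w(j))$ for all $j$, put
$$\m_w=\sum_{j=1}^e[\mathsf a(j),\mathsf z(w(j))].$$
These multisegments on the $p$-cycle have a common weight. Their orbits are ordered by the Bruhat order, with codimensions given by differences of lengths, and their local intersection cohomology is given by the polynomials $P_{x,w}$.
\end{enumerate}
\end{proposition}

\subsection{Feigin's homomorphism}\label{feigin}
Let $j_1\dots j_l$ be a reduced word and let $\epsilon=\pm1$. Consider the quantum torus with relations $t_at_b=q^{\epsilon(\alpha_{j_a},\alpha_{j_b})}t_bt_a$ for $a<b$. There is an algebra homomorphism $\Psi$ from $\A$ to this torus with
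$$
\Psi(x_i)=\sum_{j_a=i}t_a ;
$$
see \cite{Berenstein,Rupel}. Up to a power of $q^{1/2}$, the coefficient of $t_1^{a_1}\cdots t_l^{a_l}$ in $\Psi(b)$ is the coefficient of $G(b)$ in $\theta_{j_1}^{(a_1)}\cdots\theta_{j_l}^{(a_l)}$ or in the reversed product, according to $\epsilon$. The span of these products is spanned by canonical basis elements \cite{KaDemazure}. Hence the nonzero elements $\Psi(b)$, for $b\in\B$, are linearly independent.

\subsection{Pl\"ucker seeds}\label{seeds}
Two $k$-subsets $J,J'$ of $\Z/n$ are {\it weakly separated} if $J\setminus J'$ and $J'\setminus J$ lie in disjoint arcs of the circle. By \cite{Scott,OPS}, the Pl\"ucker coordinates $\Delta_J$ indexed by a maximal weakly separated collection form a cluster of the Grassmannian. The frozen variables correspond to the cyclic intervals.

The quiver of this cluster is read from a subdivision of a disc into polygons, whose vertices are the members of the collection. A white polygon consists of all members containing a given $(k-1)$-set, when there are at least three. A black polygon consists of all members contained in a given $(k+1)$-set, when there are at least three. Two members lying in a common white polygon and a common black polygon span a side of both. The arrows at a mutable vertex are the sides through it, and they point alternately in and out.

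After setting $\Delta_{[1,k]}=1$, this cluster algebra is the specialization at $q=1$ of a quantum cluster algebra inside $\A_n$ \cite{GLS08,GLS13}. Each $\Delta_J$ lifts to an element of $\B_n$ of height at most $k(n-k)$, and $\Delta_{[1,k-1]\cup\{k+1\}}$ lifts to $x_k$. All quantum cluster monomials are real elements of $\B_n$, and the Laurent expansions of cluster variables are positive \cite{KKKO18}.

In a quantum seed the bar-invariant Laurent monomials multiply by the rule $X^uX^{u'}=q^{\omega(u,u')/2}X^{u+u'}$, for an integral skew form $\omega$. If $\hat y_v$ is the column of the exchange matrix at a mutable vertex $v$, then
\begin{equation}\label{compatible}
\omega(u,\hat y_v)=\pm2u_v,
\end{equation}
with a sign independent of $u$ and $v$. In particular the vectors $\hat y_v$ are linearly independent.

\section{Homomorphisms that respect the bases}\label{transfer-section}

Here $\A$ and $\A'$ are attached to any two symmetric Cartan matrices. For a real $K$ and $a\in\frac12\Z$, define $D_a(z)=Kz-q^{-2a}zK$. These operators commute. The first lemma says that $\lambda(K,L)$ can be recognized from the algebra structure.

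\begin{lemma}\label{operators}
Let $K,L\in\B$ with $K$ real.
\begin{enumerate}
\item[(i)] $L$ is killed by a product of operators $D_a$ with all $a\leq\lambda(K,L)$.
\item[(ii)] If a product of operators $D_a$ kills $L$, then one of its indices is $\lambda(K,L)$.
\item[(iii)] If $z\in\A\otimes\mathbb Q(q^{1/2})$ and $Kz\in\A$, then $z\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\lambda(K,L')$ the level of $L'$, and put $\lambda=\lambda(K,L)$. By Proposition~\ref{real}(i) and (iii), together with $LK=\overline{KL}$,
$$
D_aL=q^{-\lambda}\bigl(1-q^{2\lambda-2a}\bigr)\,K\hd L+(\text{terms of level less than }\lambda),
$$
and $K\hd L$ has level $\lambda$. Iterating this formula gives (ii).

The formula also shows that $D_a$ maps the span of the elements of level at most $a$ into the span of those of level less than $a$. Let $L'$ occur in some $K^rLK^t$. Since $\lambda(K,K)=0$, parts (ii) and (v) of Proposition~\ref{real} give
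$$
\lambda(K,L')\geq-\lambda(L',K)\geq-\lambda(L,K).
$$
So the product of the $D_a$ over $-\lambda(L,K)\leq a\leq\lambda$ kills $L$. This is (i).

For (iii), suppose $z\notin\A$, and discard the terms of $z$ whose coefficients are Laurent polynomials over $\Z$. Take a remaining term $cL$ of maximal level. By Proposition~\ref{real}(iii) and (iv), the coefficient of $K\hd L$ in $Kz$ is then $q^{-\lambda(K,L)}c$. This contradicts $Kz\in\A$.
\end{proof}

\begin{definition}
A {\it twisted homomorphism} is a $\Z[q^{\pm1/2}]$-linear map $\pi:\A\to\A'$ which commutes with the bar involution, sends $1$ to $1$, and satisfies
$$
\pi(u)\pi(v)=q^{\kappa(|u|,|v|)}\pi(uv)
$$
on homogeneous elements, for some skew form $\kappa$ with values in $\frac12\Z$.
\end{definition}

\begin{proposition}\label{transfer}
Let $\pi$ be a twisted homomorphism such that each $K_i=\pi(x_i)$ is a real element of $\B'$. Then $\pi(\B)\subseteq\B'\cup\{0\}$. If $\pi(\tilde f_iy)\neq0$, then $\pi(y)\neq0$ and $\pi(\tilde f_iy)=K_i\hd\pi(y)$.
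\end{proposition}

\begin{proof}
We use induction on the height. Fix a nonzero weight $\nu$. Let $c\in\B$ have weight $\nu$, and write it in any way as $c=\tilde f_iy$. Put $\lambda=\lambda(x_i,y)$ and $\kappa=\kappa(\alpha_i,|y|)$. Applying $\pi$ to Proposition~\ref{real}(i) gives
\begin{equation}\label{transfer-eq}
q^{\lambda-\kappa}K_i\,\pi(y)=\pi(c)+\sum_{|c'|=\nu}m_{c'}\,\pi(c'),\qquad m_{c'}\in q\Z[q].
\end{equation}

By induction, $\pi(y)$ is zero or lies in $\B'$. Suppose that it lies in $\B'$. Let $D_a$ and $D'_a$ be the operators attached to $x_i$ and $K_i$. For $z$ of weight in $|y|+\mathbb N\alpha_i$ we have $\pi(D_az)=q^{-\kappa}D'_{a-\kappa}\pi(z)$. By Lemma~\ref{operators}(i), $\pi(y)$ is therefore killed by a product of operators $D'_{a-\kappa}$ with $a\leq\lambda$. Now Lemma~\ref{operators}(ii) gives
$$
\lambda(K_i,\pi(y))\leq\lambda-\kappa .
$$
Let $\mathcal L$ be the $\Z[q^{1/2}]$-span of $\B'$. In all cases, then, the left side of \eqref{transfer-eq} lies in $\mathcal L$. Modulo $q^{1/2}\mathcal L$ it is either $0$ or $K_i\hd\pi(y)$.

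Choose $c$ of weight $\nu$ so that $\pi(c)$ involves the lowest power of $q$ among all images of basis elements of this weight. That power does not cancel on the right side of \eqref{transfer-eq}, so its exponent is nonnegative. Hence all these images lie in $\mathcal L$.

It follows from \eqref{transfer-eq} that each $\pi(c)$ is congruent to $0$ or to $K_i\hd\pi(y)$ modulo $q^{1/2}\mathcal L$. A bar-invariant element of $\mathcal L$ has constant coefficients, so the congruence is an equality.
\end{proof}

\section{A cylinder of Pl\"ucker coordinates}\label{cylinder-section}

Throughout this section $k$ is odd, $n=2k$, and $4\leq H\leq k/2$. The vertices of the $n$-cycle are even or odd. An element of $\aB_n$ has {\it depth at most} $h$ if one of its words is a concatenation of $h$ blocks, each made of letters of a single parity.

\begin{proposition}\label{cylinder}
There is a twisted homomorphism $\pi:\aA_n\to\A_n$ such that:
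\begin{enumerate}
\item[(i)] each $\pi(x_i)$ is a real element of $\B_n$ of height at most $2k^2$;
\item[(ii)] $\pi(\aB_n)\subseteq\B_n\cup\{0\}$, and the nonzero images of the basis elements of a given weight are distinct;
\item[(iii)] $\pi(b)\neq0$ whenever $b$ has depth at most $H-1$.
\end{enumerate}
\end{proposition}

\subsection{The seed}
For $-1\leq h\leq H$ with $h\equiv i\pmod 2$, let $J(i,h)$ be the set of residues modulo $n$ of
$$
\{z\text{ even}: i-k+1-h\leq z\leq i\}\ \cup\ \{z\text{ odd}: i-k+1+h\leq z\leq i\}.
$$
For $h=-1$ and $h=0$ this is the cyclic interval $[i-k+1,i]$.

\begin{example}
For $k=9$ we have $J(9,-1)=[1,9]$, $J(9,1)=\{0\}\cup[2,9]$ and $J(9,3)=\{-2,0,2\}\cup[4,9]$.
\end{example}

Suppose $h+2\leq H$. Put $a=i-k+h+2$, $b=i-k-h-1$ and $R=J(i,h)\setminus\{a,i\}$. The definition gives
\begin{equation}\label{four-sets}
\begin{aligned}
J(i,h)&=R\cup\{a,i\}, & J(i-1,h+1)&=R\cup\{a,b\},\\
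J(i,h+2)&=R\cup\{b,i\}, & J(i+1,h+1)&=R\cup\{i,i+1\}.
\end{aligned}
\end{equation}
So all the sets $J(i,h)$ have $k$ elements. They are distinct for distinct $(i\bmod n,h)$, since the only run of length greater than one in $J(i,h)$ determines both indices.

\begin{lemma}
The sets $J(i,h)$ are pairwise weakly separated.
\end{lemma}

\begin{proof}
Cyclic intervals are weakly separated from everything. So let $J=J(i,h)$ and $J'=J(i',h')$ with $h,h'\geq1$. We may assume $0\leq i'-i\leq k$. Put $u=i-k+1-h$ and $v=i-k+1+h$, and define $u',v'$ likewise.

Suppose first that $i'-i\geq|h-h'|$, so that $u\leq u'$ and $v\leq v'$. Then $J'\setminus J$ lies in the arc $(i,i']$. An element of $J$ in this arc is represented by an integer $z\leq i'$ with
$$
z\geq u+n\geq i'+1-h\geq v',
$$
because $h+h'\leq k$. So it belongs to $J'$. Hence $J\setminus J'$ avoids the arc.

Suppose next that $i'-i<|h-h'|$. Then both sets are represented in one interval of at most $n$ integers. If $h'>h$, then $u'<u\leq v<v'\leq i+1$. In this case $J\setminus J'$ lies in $[v,v')$, which contains no element of $J'\setminus J$. If $h'<h$, then $u<u'\leq v'<v$. In this case $J\setminus J'$ lies in $[u,u')$, to the left of $J'\setminus J$.
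\end{proof}

Extend this collection to a maximal one, and take the corresponding quantum seed. Write $X_{i,h}$ for the variable of $J(i,h)$; note that $X_{k,-1}=1$. Call $(i,h)$ {\it interior} if $1\leq h\leq H-2$.

\begin{lemma}\label{hexagon}
Up to reversing all arrows of the quiver, the arrows at each interior vertex $(i,h)$ are the following: one from each of $(i,h+2)$ and $(i\pm1,h-1)$, and one to each of $(i,h-2)$ and $(i\pm1,h+1)$.
\end{lemma}

\begin{proof}
By \eqref{four-sets}, the vertices $(j,g)$ and $(j,g+2)$ lie in a black polygon with $(j-1,g+1)$, and in a white polygon with $(j+1,g+1)$. Six of these triples contain $(i,h)$. Consider the cyclic list
$$
(i,h+2),\ (i-1,h+1),\ (i-1,h-1),\ (i,h-2),\ (i+1,h-1),\ (i+1,h+1).
$$
The six triples consist of $(i,h)$ and two consecutive members of this list, and their colors alternate. So each member of the list spans a side with $(i,h)$, and the six polygons close up around $(i,h)$. There is therefore no other side at $(i,h)$, and the arrows alternate along the list.

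Two adjacent interior vertices share an arrow, and the interior vertices are connected. Hence the direction is the same at all of them.
\end{proof}

\subsection{The generators}
Fix $i$, and let $h_0\in\{-1,0\}$ and $h_1\in\{H-1,H\}$ have the parity of $i$. For $h_0<m<h_1$ with $m\not\equiv i\pmod 2$, put, at $q=1$,
$$
t_{i,m}=\frac{X_{i-1,m}X_{i+1,m}}{X_{i,m-1}X_{i,m+1}} .
$$
Let $\tau_{i,m}$ be the exponent vector of $X_{i,h_0}X_{i,h_1}t_{i,m}$.

\begin{lemma}\label{generators}
The element $K_i=\sum_mX^{\tau_{i,m}}$ is a quantum cluster variable.
\end{lemma}

\begin{proof}
Mutate successively at $(i,h_0+2),(i,h_0+4),\dots,(i,h_1-2)$. By Lemma~\ref{hexagon}, the mutation at $(i,h)$ has the following effect at $(i,h+2)$. It cancels the arrows from $(i\pm1,h+1)$, it reverses the arrow to $(i,h)$, and it creates an arrow to $(i,h_0)$. By induction, the exchange relations at $q=1$ are
$$
K^{(h+2)}X_{i,h}=K^{(h)}X_{i,h+2}+X_{i,h_0}X_{i-1,h+1}X_{i+1,h+1},
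$$
starting from the monomial $K^{(h_0+2)}=X_{i-1,h_0+1}X_{i+1,h_0+1}$. Their solution is $K^{(h)}=X_{i,h_0}X_{i,h}\sum_{m<h}t_{i,m}$.

So the last variable obtained is $K_i$ at $q=1$. Its quantum Laurent coefficients are positive and bar-invariant and specialize to $1$. Hence they equal $1$.
\end{proof}

Let $X'_{i,h}$ be the Pl\"ucker coordinate obtained from $X_{i,h}$ by replacing the index $i$ with $i+1$. In \eqref{four-sets} the indices $b,a,i,i+1$ are in cyclic order. So the three-term Pl\"ucker relation reads
\begin{equation}\label{telescope}
\frac{X'_{i,h}}{X_{i,h}}-\frac{X'_{i,h+2}}{X_{i,h+2}}=t_{i,h+1}\qquad(q=1).
\end{equation}
Summing over $h$ gives $K_i=X'_{i,h_0}X_{i,h_1}-X_{i,h_0}X'_{i,h_1}$ at $q=1$. In particular $K_i$ has height at most $2k^2$.

For $i=k$, write $Z=X_{k,h_1}$ and $Z'=X'_{k,h_1}$. The last identity becomes $x_kZ=K_k+Z'$ at $q=1$. By positivity and Proposition~\ref{real}, the two basis elements on the right are $x_k\hd Z$ and $Z\hd x_k$, in some order. The anti-automorphism $*$ interchanges these two roles, and it replaces $\omega$ by $-\omega$. After applying $*$ to the seed if necessary, we may assume that
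\begin{equation}\label{exchange}
x_kZ=q^{r_0}K_k+q^{r_1}Z',\qquad K_k=x_k\hd Z,
\end{equation}
for some $r_0,r_1\in\frac12\Z$.

\subsection{The homomorphism}

\begin{proof}[Proof of Proposition~\ref{cylinder}]
By Lemma~\ref{hexagon}, we have $\tau_{i,m+2}-\tau_{i,m}=\pm\hat y_{(i,m+1)}$, with a constant sign. The coordinate of $\tau_{j,m'}$ at the interior vertex $(i,m+1)$ is $-1$ if $j=i$ and $m'\in\{m,m+2\}$. It is $1$ if $j=i\pm1$ and $m'=m+1$, and it is $0$ otherwise. In every case it equals
$$
-\tfrac12(\alpha_i,\alpha_j)\bigl(\sgn(m+2-m')-\sgn(m-m')\bigr),
$$
where $(\ ,\ )$ is the Cartan form of $\widehat{\mathfrak{sl}}_n$. By \eqref{compatible}, there is therefore a sign $\epsilon$ such that
$$
\omega(\tau_{j,m'},\tau_{i,m})-\epsilon\,(\alpha_j,\alpha_i)\sgn(m-m')
$$
does not depend on $m$. This expression is skew in the two pairs of indices, so it does not depend on $m'$ either. Call it $2\kappa(\alpha_j,\alpha_i)$.

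List the pairs $(i,m)$ in order of increasing $m=0,\dots,H-1$. Their first coordinates form a word of $H$ layers, which consist alternately of all odd and all even vertices. This word is reduced \cite{Speyer}. Let $\Psi$ be the Feigin homomorphism for this word and the sign $\epsilon$. Compose $\Psi$ with the linear map that sends the bar-invariant monomial with exponents $a_{i,m}$ to $X^{\sum a_{i,m}\tau_{i,m}}$.

The composite $\pi$ maps $\aA_n$ to the quantum torus of the seed. It commutes with the bar involution, it is multiplicative up to the twist $\kappa$, and it sends $x_i$ to $K_i$. Since the $x_i$ generate, $\pi(b)$ lies in $\A_n\otimes\mathbb Q(q^{1/2})$ for every $b\in\aB_n$.

By Section~\ref{feigin}, the Laurent coefficients of $\pi(b)$ lie in $\Z[q^{\pm1/2}]$. So for a large enough cluster monomial $X$, the product $X\pi(b)$ is an integral combination of cluster monomials, and it lies in $\A_n$. Lemma~\ref{operators}(iii) gives $\pi(b)\in\A_n$. Thus $\pi$ is a twisted homomorphism satisfying (i), and Proposition~\ref{transfer} gives $\pi(\aB_n)\subseteq\B_n\cup\{0\}$.

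The vectors $\hat y_v$ are independent, so distinct monomials of the same weight in the Feigin torus have distinct images. The rest of (ii) now follows from the linear independence stated in Section~\ref{feigin}.

For (iii), note that generators $\theta_i$ of the same parity commute. So a word with at most $H-1$ blocks gives a nonzero multiple of a product of divided powers along our $H$ layers, read in either direction. Hence $\Psi(b)\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{product-theorem}}\label{product-section}

It remains to make the depth small compared with the length of the cycle.

\begin{lemma}\label{subdivide}
Replace a vertex $v$ of the $p$-cycle by two adjacent vertices, named $v'$ and $v''$ in either order. There is an injection $\iota:\aB_p\to\aB_{p+1}$, which acts on weights by $\alpha_v\mapsto\alpha_{v'}+\alpha_{v''}$, such that:
\begin{enumerate}
\item[(i)] the coefficient of $\iota c$ in $\iota b_1\cdots\iota b_m$ is that of $c$ in $b_1\cdots b_m$, up to a power of $q^{1/2}$ depending only on the weights;
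\item[(ii)] $\mu(\iota b,\iota c)=\mu(b,c)$;
\item[(iii)] $\eps_i(\iota b)=\eps_i(b)$ for $i\neq v$;
\item[(iv)] replacing each letter $v$ by $v'v''$ turns a word of $b$ into a word of $\iota b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the cyclic orientation in which the new arrow is $v'\to v''$. The representations in which this arrow is invertible form an open substack. They also form a subcategory closed under extensions, which is equivalent to the category of representations of the $p$-cycle.

Let $\iota$ be the induced map on multisegments. It replaces $v$ by $v'v''$ in every segment. No segment of $\iota b$ ends at $v'$, so $\iota b$ is aperiodic. The complex $G(\iota b)$ restricts to $G(b)$ on the open substack. This gives (ii), and (iii) follows from \eqref{signature}.

The multiplicity of a simple summand can be computed on any open set that meets its support. Over the product of the open substacks, the correspondence defining Lusztig's restriction is the one for the $p$-cycle, since the subcategory is closed under extensions. This gives (i).

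For (iv), take a representation in the open substack and a composition series of the substituted type. The terms at the ends of the substituted blocks have equal dimensions at $v'$ and $v''$, so they lie in the subcategory. Between two such terms $M\supset M'$ with quotient of type $v'v''$ there is exactly one intermediate term, namely $M'+M_{v''}$. So over the open substack the two varieties of composition series agree, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product-theorem}]
Put $H=2d+2$. Let $k$ be the least odd integer with $k\geq p/2+2H$, and let $n=2k$. Then $n\leq p+8d+12$.

Apply Lemma~\ref{subdivide} repeatedly to replace the vertex $0$ by a path $0_1,0_2,\dots,0_{n-p+1}$. At each step subdivide the last vertex of the path, and let $v'$ be the new vertex of odd index. The letter $0$ is replaced in turn by
$$
0_10_2,\qquad 0_10_30_2,\qquad 0_10_30_40_2,\qquad 0_10_30_50_40_2,\qquad\dots
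$$
and each of these words has two blocks. Let $\iota:\aB_p\to\aB_n$ be the composite. Rotate the labels of the $n$-cycle so that the old vertex $1$ becomes the vertex $k$.

If $b$ has height at most $d$, then $\iota b$ has height at most $dn$ and depth at most $2d$. Put $\phi(b)=\pi(\iota b)$. By Proposition~\ref{cylinder}, $\phi(b)$ is an element of $\B_n$ of height at most $dn^3$, and $\phi$ is injective on each weight. Since $\pi$ is a twisted homomorphism satisfying Proposition~\ref{cylinder}(ii), the statement about coefficients follows from Lemma~\ref{subdivide}(i).
\end{proof}

We keep this notation for the rest of the paper. For $b$ of height at most $d$, the element $\tilde f_k\iota b$ has depth at most $2d+1$. Hence
\begin{equation}\label{survive}
\pi(\tilde f_k\iota b)\neq0 .
\end{equation}

\section{Proof of Theorem~\ref{mu-theorem}}\label{mu-section}

The homomorphism $\pi$ sends the affine generator $x_k$ to $K_k$, which is not a Chevalley generator. The next lemma uses \eqref{exchange} to replace $K_k$ by the finite generator $x_k$.

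\begin{lemma}\label{chevalley}
Let $y\in\aB_n$ satisfy $\pi(\tilde f_ky)\neq0$, and put $Y=Z\hd\pi(y)$.
\begin{enumerate}
\item[(i)] $\tilde f_kY=\pi(\tilde f_ky)$.
\item[(ii)] Let $c\in\aB_n$ have weight $|y|+\alpha_k$, with $\pi(c)\neq0$. The coefficient of $\pi(c)$ in $q^{\lambda(x_k,Y)}x_kY$ equals the coefficient of $c$ in $q^{\lambda(x_k,y)}x_ky$.
\item[(iii)] $\eps_k(\pi(y))-\eps_k(y)$ depends only on $|y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex of $Z$ is not interior. By \eqref{compatible}, $Z$ commutes with each $K_i$ up to a power of $q$. Hence it commutes with each $\pi(b)$ up to a power of $q$ whose exponent is linear in $|b|$. In particular $Z\pi(y)$ has the single term $Y$. By \eqref{exchange},
\begin{equation}\label{two-terms}
x_kY=q^rK_k\,\pi(y)+q^{r'}Z'\pi(y),
\end{equation}
where $r$ depends only on $|y|$.

On the level of modules, the convolution of $x_k$, $Z$ and $\pi(y)$ maps onto that of $K_k$ and $\pi(y)$, and hence onto $K_k\hd\pi(y)$. Its head is the simple module $x_k\hd Y$. So $x_k\hd Y=K_k\hd\pi(y)$, and Proposition~\ref{transfer} gives (i).

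Next we show that $\pi(c)$ does not occur in $Z'\pi(y)$. Applying Proposition~\ref{real}(iii) to \eqref{exchange}, with the real factor $Z$ on the right, gives $\lambda(Z',Z)<\lambda(K_k,Z)$. By Proposition~\ref{real}(v), every $L$ occurring in $Z'\pi(y)$ satisfies
$$
\lambda(L,Z)<\lambda(K_k,Z)+\lambda(\pi(y),Z)=\lambda(\pi(c),Z).
$$
The last equality holds by the linearity noted above.

So the coefficients of the elements $\pi(c)$ in $x_kY$ all come from the first term of \eqref{two-terms}. They equal the coefficients of the elements $c$ in $x_ky$, times a common power of $q^{1/2}$ which depends only on $|y|$. Taking $c=\tilde f_ky$ and using (i) identifies this power as $q^{\lambda(x_k,y)-\lambda(x_k,Y)}$. This proves (ii).

It also shows that $\lambda(x_k,Y)-\lambda(x_k,y)$ depends only on $|y|$. By Proposition~\ref{real}(v), $\lambda(x_k,Y)=\lambda(x_k,Z)+\lambda(x_k,\pi(y))$. Now (iii) follows from \eqref{lambda-eps}.
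\end{proof}

We now attach multisegments to affine permutations. After a rotation of the Coxeter diagram, we may assume that $ws<w$ means $w(1)>w(2)$. Put $p=2e+1$. For $1\leq j\leq e$ and $t\in\Z$, define
$$
\mathsf a(j+te)=j+tp,\qquad \mathsf z(j+te)=e+j+(t+\ell)p .
$$
If $w$ has length at most $\ell$, then $|w(j)-j|\leq\ell$ for all $j$. So the multisegment $\m_w$ of Proposition~\ref{KL-orbits}(ii) is defined, and it has height at most $d=ep(2\ell+1)$.

One segment of $\m_w$ begins at each of the residues $1,\dots,e$, and one ends at each of the residues $e+1,\dots,2e$. In particular $\m_w$ is aperiodic. By Proposition~\ref{KL-orbits}(ii) and \eqref{signature},
\begin{equation}\label{dictionary}
\mu(\m_x,\m_w)=\mu(x,w),\qquad
\eps_1(\m_w)=\begin{cases}1&\text{if }ws<w,\\0&\text{if }ws>w.\end{cases}
\end{equation}
Let $\phi=\pi\circ\iota$ be the map of Section~\ref{product-section} for these values of $p$ and $d$.

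\begin{proof}[Proof of Theorem~\ref{mu-theorem}]
Let $xs>x$ and $ws<w$, and put $b=\iota\m_w$ and $c=\iota\m_x$. By Lemma~\ref{subdivide} and \eqref{dictionary},
$$
\mu(b,c)=\mu(x,w),\qquad \eps_k(b)=1,\qquad \eps_k(c)=0 .
$$
By \eqref{survive}, Lemma~\ref{chevalley}(iii) applies to both $b$ and $c$. It gives $\eps_k(\pi(c))<\eps_k(\pi(b))$.

Write $b=\tilde f_ky$. Then $\pi(b)=\tilde f_kY$, by Lemma~\ref{chevalley}(i). Apply Lemma~\ref{mu-lemma} in $\aA_n$ and in $\A_n$. By Lemma~\ref{chevalley}(ii) the two coefficients that it produces are equal, so $\mu(\pi(b),\pi(c))=\mu(b,c)$.

The elements $\phi(\m_w)$ are distinct, and they have a common weight of height $N\leq dn^3$. Let $\Phi(w)\in\sym_N$ be the permutation attached to $\phi(\m_w)$ by Proposition~\ref{KL-orbits}(i).
\end{proof}

\section{Proof of Theorem~\ref{order-theorem}}\label{order-section}

We first translate multiplication by $x_k$ into the KL order. For this we recall some facts on the $q$-Schur algebra $\mathcal S$ of degree $N$, which is a quotient of $U_q(\mathfrak{gl}_n)$; see \cite{BLM,Du,SV}.

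It has a canonical basis $\{A\}$, indexed by the $n\times n$ matrices over $\mathbb N$ with total sum $N$. The element $\{A\}$ corresponds to $C_{w_A}$, where $w_A$ is the longest element of the double coset of $A$. We let the rows of $A$ index blocks of positions and the columns index blocks of values, so that $\mathcal S$ acts through right multiplication in the Hecke algebra. For matrices with the same column sums, $\{A'\}$ occurs in $\mathcal S\{A\}$ if and only if $w_A\leq_{KL}w_{A'}$. This follows from positivity, after multiplying by the KL basis elements of the longest elements of the two Young subgroups given by the row sums.

Let $G$ be a canonical basis element of $\mathbf f$, and let $\gamma$ be a weight whose entries are at least the height of $G$. Then $G\cdot1_\gamma=\{A\}$ for an upper triangular matrix $A$ with column sums $\gamma$. The entries of $A$ above the diagonal are the multiplicities of the segments of $G$.

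\begin{proposition}\label{to-order}
Fix $k$ and a weight $\nu$ for $\mathfrak{sl}_n$. There are injections $L\mapsto T_L$ and $L'\mapsto S_{L'}$ into $SYT_N$, defined on the elements of $\B_n$ of weights $\nu$ and $\nu+\alpha_k$ respectively, such that $L'$ occurs in $x_kL$ if and only if $S_{L'}\leq_{KL}T_L$. Each such relation is a cover. The number $N$ is bounded by a fixed polynomial in $n$ and the height of $\nu$.
\end{proposition}

\begin{proof}
{\it Step 1: passing to the canonical basis.} Let $M$ be the height of $\nu+\alpha_k$, and let $V$ be the simple module with highest weight $M\rho$ and highest weight vector $v$. All the vectors $G(L)v$ and $G(L')v$ belong to the canonical basis of $V$. By the commutation formula \cite[Proposition 3.1.6]{LuBook}, the coefficient of $G(L)v$ in $E_kG(L')v$ is
$$
\frac{q^mc-q^{-m}\overline c}{q-q^{-1}},\qquad m=M-\tfrac12(\alpha_k,\nu).
$$
Here $c$ is the coefficient of $L'$ in one of the two products $x_kL$ and $Lx_k$. By \eqref{lambda-eps}, all exponents in $q^mc$ are positive. So the displayed coefficient is nonzero exactly when $L'$ occurs in $x_kL$.

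There is an involution of the canonical basis of $V$ which interchanges $E_k$ and $F_{n-k}$ \cite[Proposition 21.1.2]{LuBook}. Let it send $G(L)v$ to $G_Lv$, and $G(L')v$ to $G_{L'}v$. Put $j=n-k$. Then $L'$ occurs in $x_kL$ if and only if $G_L$ occurs in $\theta_jG_{L'}$. All these elements have height at most $D=Mn^3$.

{\it Step 2: the tableaux.} Take $\gamma=3D\,(n,n-1,\dots,1)$, and let $N$ be the sum of its entries. Write $G_L1_\gamma=\{A\}$ and $G_{L'}1_\gamma=\{A'\}$. If $\eta$ is the vector of row sums of $A$, then that of $A'$ is $\eta-\alpha_j$.

Place $A_{a,z}$ letters $z$ in row $a$, in increasing order. The gaps in $\gamma$ ensure that row $a+1$ is shorter than the run of letters $a$ in row $a$. So this is a semistandard tableau of shape $\eta$. The permutation $w_A$ is the reverse of the row reading word of its standardization. Hence $T_L=P(w_A)$ is the transpose of that standardization, and it determines $L$. Define $S_{L'}=P(w_{A'})$ in the same way.

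{\it Step 3: the order.} If $G_L$ occurs in $\theta_jG_{L'}$, then $\{A\}$ occurs in $E_j\{A'\}$. So $S_{L'}\leq_{KL}T_L$.

Conversely, suppose that $S_{L'}\leq_{KL}T_L$. Then $\{A\}$ occurs in $\xi\{A'\}$ for some $\xi\in1_\eta\,\mathcal S\,1_{\eta-\alpha_j}$. By the triangular decomposition, this space is spanned by $E_j1_{\eta-\alpha_j}$ together with elements $F_l\xi'$. The latter factor through the weights $\eta+\alpha_l$.

An element that factors through $\eta+\alpha_l$ involves only permutations whose transposed shape dominates $\eta+\alpha_l$, because the two-sided KL order is the dominance order \cite{Geck}. But $w_A$ has transposed shape $\eta$. So $\{A\}$ occurs in $E_j\{A'\}$, which means that $G_L$ occurs in $\theta_jG_{L'}$.

Finally, the shapes of $S_{L'}$ and $T_L$ form a cover in the dominance order. The KL order changes shapes strictly and monotonically \cite[Section 3.2]{Taskin}. So a relation between these two tableaux is a cover.
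\end{proof}

\begin{proof}[Proof of Theorem~\ref{order-theorem}]
Let $xs>x$ and $ws<w$. By \eqref{dictionary} we can write $\m_w=\tilde f_1y_w$ with $\eps_1(y_w)=0$.

No segment of $\m_w$ or $\m_x$ ends at the residue $1$. So the vertex $1$ does not occur in the socles of these representations, and $\eps_1^*(\m_w)=\eps_1^*(\m_x)=0$. Since every word of $y_w$ is a suffix of a word of $\m_w$, we also have $\eps_1^*(y_w)=0$.

One segment of $\m_w$ begins at each of the residues $1$ and $2$, and none ends at $0$ or $1$. Hence $(\alpha_1,|\m_w|)=0$, and $(\alpha_1,|y_w|)=-2$. By \eqref{lambda-eps}, $\lambda(x_1,y_w)=\lambda(y_w,x_1)=1$. Proposition~\ref{real} now gives
$$
x_1y_w=q^{-1}\m_w+\sum_cm_c\,c+q\,(y_w\hd x_1),\qquad m_c\in\mathbb N .
$$
The last term has $\eps_1^*=1$, so it is not $\m_x$. By Lemma~\ref{mu-lemma} and \eqref{dictionary}, the entire coefficient of $\m_x$ in this product is therefore $\mu(x,w)$.

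By Lemma~\ref{subdivide}(i), the coefficient of $\iota\m_x$ in $x_k\,\iota y_w$ is $\mu(x,w)$ times a power of $q^{1/2}$. By \eqref{survive} and Lemma~\ref{chevalley}(ii), the same is true of the coefficient of $\phi(\m_x)$ in $x_k\,(Z\hd\phi(y_w))$.

The elements $Z\hd\phi(y_w)$ are distinct, by Proposition~\ref{real}(iv). They have a common weight $\nu$, whose height is polynomial in $e$ and $\ell$. The elements $\phi(\m_x)$ are distinct and have weight $\nu+\alpha_k$. Proposition~\ref{to-order} completes the proof, with
$$
S(x)=S_{\phi(\m_x)},\qquad T(w)=T_{Z\hd\phi(y_w)} .\qedhere
$$
\end{proof}

\section{Remarks and questions}

\begin{remark}\label{values}
At $q=1$, the coefficient of $\m_w$ in the product of the $e$ segments of $\m_x$ is $P_{x,w}(1)$, by \cite{Ariki} and Proposition~\ref{KL-orbits}(ii). By Theorem~\ref{product-theorem}, this number is also the coefficient of $\phi(\m_w)$ in a product of $e$ elements of $\B_n$. We do not claim that $P_{\Phi(x),\Phi(w)}=P_{x,w}$.
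\end{remark}

\begin{remark}
Proposition~\ref{cylinder} involves no change of rank. For $n\equiv2\pmod4$ and $n\geq18$, it places the elements of $\aB_n$ of depth less than $\lfloor n/4\rfloor$ inside $\B_n$ itself. Some bound on the depth is necessary for a homomorphism of this kind, since $\aA_n$ has infinite Gelfand--Kirillov dimension and $\A_n$ does not.
\end{remark}

\begin{question}
Every edge of the $W$-graph of $\asym_e$ joins two elements separated by some right descent, so every edge is covered by Theorem~\ref{mu-theorem}. However, our map $\Phi$ depends on $s$. Can a single map serve all the simple reflections?
\end{question}

\begin{question}
Proposition~\ref{transfer} uses bar-invariance, and so is confined to characteristic zero. Is $\pi$ induced by an exact functor over every field? If it is, the modular representation theory of the symmetric groups could be compared with $p$-canonical bases of finite type $A$, in the direction opposite to \cite{Williamson}.
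\end{question}

\begin{question}
Proposition~\ref{transfer} holds in every symmetric type. For which other graphs, in place of the cycle, is Theorem~\ref{product-theorem} true? Is there a version of Theorem~\ref{order-theorem} for the geometric order of \cite{Taskin}, with Springer's basis in place of the KL basis?
\end{question}

\end{document}
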